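\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A Short Proof of the S-Matrix Conjecture]{A Short Proof of the S-Matrix Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A60.}
\keywords{Frobenius norm, non-negative matrix, S-matrix, Plotkin bound.}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the S-matrix conjecture of Sloane and Harwit, including the case of equality. The proof bounds the Frobenius norm of the inverse of a matrix in terms of the distances between its columns, and a single argument covers every dimension.
\end{abstract}

\maketitle

\section{Introduction}

For $A \in \mathbb{R}^{n\times n}$, write $\|A\|_F = (\sum_{i,j} A_{ij}^2)^{1/2}$ and $\|A\|_{\max} = \max_{i,j}|A_{ij}|$. How small can $\|A^{-1}\|_F$ be when $\|A\|_{\max} = 1$? If entries of both signs are allowed, the Cauchy--Schwarz inequality gives $n \le \|A\|_F\|A^{-1}\|_F \le n\|A^{-1}\|_F$, and Hadamard matrices attain this bound. For non-negative matrices, the corresponding role is played by the \emph{S-matrices}, the matrices $S \in \{0,1\}^{n \times n}$ with $S^TS = \frac{n+1}{4}(I + \bm{1}\bm{1}^T)$. Here $\bm 1 = (1,\ldots,1)^T$.

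\begin{proposition}\label{prop:S}
If $S$ is an $n\times n$ S-matrix, then $\|S^{-1}\|_F = \frac{2n}{n+1}$.
\end{proposition}

\begin{proof}
The matrix $S^TS$ has eigenvalue $\frac{n+1}{4}$ on $\bm 1^\perp$ and eigenvalue $\frac{(n+1)^2}{4}$ on the span of $\bm 1$, so
\[ \|S^{-1}\|_F^2 = \frac{4(n-1)}{n+1} + \frac{4}{(n+1)^2} = \frac{4n^2}{(n+1)^2}. \qedhere \]
\end{proof}

In 1976, Sloane and Harwit \cite{SH} conjectured that no matrix with entries in $[0,1]$ does better, and that only S-matrices do as well. This statement became known as the S-matrix conjecture \cite[Conjecture 11]{Zhan}. We give a new proof of it.

\begin{theorem}[Main Result]\label{thm:main}
For every $n \ge 1$, every non-singular $A \in \mathbb{R}^{n\times n}$ with non-negative entries satisfies
\[ \|A^{-1}\|_F \ge \frac{2n}{n+1}\,\|A\|_{\max}^{-1}. \]
Equality holds exactly when $A$ is a positive multiple of an S-matrix.
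\end{theorem}

Cheng \cite{Cheng} settled the odd dimensions using the theory of optimal design, and found a slightly weaker bound in even dimensions. Drnov\v{s}ek \cite{Drn} later derived both results by elementary means. Frankel and Urschel \cite{FU} proved the theorem for all $n \ge 1000$ through a stability analysis of Drnov\v{s}ek's argument, in which a supposed counterexample is rounded to a binary matrix. Two proofs for all $n$ appeared in 2026. Zhang \cite{Zhang} estimates the pseudoinverse of a centered matrix, using a parity estimate, a second-variation argument and a spectral variance bound for even $n \ge 6$, with separate arguments for $n = 2$, $n=4$ and odd $n$. Li \cite{Li} refines the method of \cite{FU} to reach even $n \ge 66$, treats $n = 2$ and $n=6$ by hand, and handles the other even dimensions by an exact computer calculation.

Our proof needs no rounding, no spectral estimates and no special treatment of small dimensions, and it uses none of the results above. The idea is that any two columns of an S-matrix are at Hamming distance $\frac{n+1}{2}$, which is not an integer when $n$ is even. In Section \ref{sec:2}, we prove an inequality that measures the resulting loss, even for non-binary columns (Lemma \ref{lm:chord}), and a bound on the sum of the $\ell_1$ distances between columns (Lemma \ref{lm:plotkin}). In Section \ref{sec:3}, we bound $\|A^{-1}\|_F^2$ from below by a sum of reciprocals of squared distances (Lemma \ref{lm:cs}), and substitute the two inequalities into it.

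Several ingredients have earlier sources. Lemma \ref{lm:plotkin} is the count behind Plotkin's bound for binary codes \cite{Plotkin} with one extra term, and it is proved by passing to the vertices of the cube, as in \cite{Drn}. Integrality of the inner products of binary vectors is the source of the gain in \cite{FU,Li,Zhang} as well, and Zhang also separates the direction $\bm 1$ from its complement. Writing the trace of an inverse through pairwise differences, and sharpening bounds on it by integrality, are familiar devices in the theory of block designs (see, for example, \cite{JW}). The simplification comes from applying the Cauchy--Schwarz inequality to each pair of columns separately, after which Lemma \ref{lm:chord} deals with fractional entries one pair at a time.

\section{Two inequalities for vectors in a cube}\label{sec:2}

Throughout, let $m = \lceil n/2 \rceil$ and $q = m(n+1-m)$. The line through the points of the graph of $1/d$ at $d = m$ and $d = n+1-m$ (the tangent, if $n$ is odd) is $(n+1-d)/q$, and it lies on or below the graph at every positive integer $d$. Our first lemma extends this fact from the Hamming weight of a binary vector to real vectors.

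\begin{lemma}\label{lm:chord}
If $\bm x \in [-1,1]^n$, then
\[ \|\bm x\|_2^2\,\big(n+1-\|\bm x\|_1\big) \le q. \]
When $n$ is odd, equality implies $\|\bm x\|_2^2 = m$.
\end{lemma}

\begin{proof}
We may assume that $\bm x \in [0,1]^n$. Let $d = \|\bm x\|_1$. Since $\|\bm x\|_2^2 \le d \le n$,
\[ \|\bm x\|_2^2\,(n+1-d) \le d(n+1-d) = q - (d-m)\big(d-(n+1-m)\big). \]
For odd $n$ the right-hand side is $q - (d-m)^2$, and both claims follow. For even $n$ it is $q - (d-m)(d-m-1)$, so only the case $d = m+t$ with $0<t<1$ remains. A vector of largest Euclidean norm among those in $[0,1]^n$ with sum $d$ has at most one entry in $(0,1)$, since moving two such entries apart, with their sum fixed, increases the norm. Therefore $\|\bm x\|_2^2 \le m+t^2$, and
\[ \|\bm x\|_2^2\,(n+1-d) \le (m+t^2)(m+1-t) = q - t(1-t)(m-t) \le q. \qedhere \]
\end{proof}

\begin{lemma}\label{lm:plotkin}
If $\bm v \in [0,1]^n$, then
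\[ 4\sum_{i<j}|v_i - v_j| + \frac{(\bm 1^T \bm v)^2}{m^2} \le 4m(n-m)+1. \]
\end{lemma}

\begin{proof}
The left-hand side is convex in $\bm v$, so it suffices to consider $\bm v \in \{0,1\}^n$. If $\bm v$ has $k$ ones, the left-hand side is $4k(n-k) + k^2/m^2$. For $k \le m$, neither term exceeds its value at $k = m$. For $k>m$, the integer $k(n-k)$ is at most $m(n-m)-1$, while $k^2/m^2 \le 4$.
\end{proof}

\section{A proof of Theorem \ref{thm:main} for all $n$}\label{sec:3}

Given a non-singular $A \in \mathbb{R}^{n\times n}$, let $\bm a_1,\ldots,\bm a_n$ be the columns of $A$ and $\bm b_1^T,\ldots,\bm b_n^T$ be the rows of $A^{-1}$, so that $\bm b_i^T\bm a_j = \delta_{ij}$. Put $\bm a = \sum_i \bm a_i = A\bm 1$ and $\bm b = \sum_i \bm b_i$.

\begin{lemma}\label{lm:cs}
Every non-singular $A \in \mathbb{R}^{n\times n}$ satisfies
\[ n\|A^{-1}\|_F^2 \ge \sum_{i<j}\frac{4}{\|\bm a_i - \bm a_j\|_2^2} + \frac{n^2}{\|\bm a\|_2^2}. \]
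Equality implies that $\bm a_i - \bm a_j = \frac12\|\bm a_i - \bm a_j\|_2^2\,(\bm b_i - \bm b_j)$ for all $i,j$, and that $\bm a = \frac1n\|\bm a\|_2^2\,\bm b$.
\end{lemma}

\begin{proof}
Expanding the squares shows that
\[ n\|A^{-1}\|_F^2 = n\sum_{i}\|\bm b_i\|_2^2 = \sum_{i<j}\|\bm b_i - \bm b_j\|_2^2 + \|\bm b\|_2^2. \]
Both claims follow by applying the Cauchy--Schwarz inequality to the inner products $(\bm b_i - \bm b_j)^T(\bm a_i - \bm a_j) = 2$, $i<j$, and $\bm b^T\bm a = n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling, we may assume that $\|A\|_{\max} = 1$, so that $A \in [0,1]^{n\times n}$. Let $\sigma = \|\bm a\|_2^2/(nm^2)>0$. Averaging Lemma \ref{lm:plotkin} over the $n$ rows of $A$ gives
\begin{equation}\label{eq:rows}
\frac4n\sum_{i<j}\|\bm a_i - \bm a_j\|_1 + \sigma \le 4m(n-m)+1.
\end{equation}
We now apply, in order, Lemma \ref{lm:cs}, Lemma \ref{lm:chord} with $\bm x = \bm a_i - \bm a_j$, inequality \eqref{eq:rows}, and the AM--GM inequality:
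\begin{equation}\label{eq:chain}
\begin{aligned}
q\,\|A^{-1}\|_F^2
&\ge \frac4n\sum_{i<j}\frac{q}{\|\bm a_i - \bm a_j\|_2^2} + \frac{q}{m^2\sigma}\\
&\ge \frac4n\sum_{i<j}\big(n+1-\|\bm a_i - \bm a_j\|_1\big) + \frac{q}{m^2\sigma}\\
&\ge 2(n^2-1) - 4m(n-m) - 1 + \sigma + \frac{q}{m^2\sigma}\\
&\ge 2n^2 - 3 - 4m(n-m) + \frac{2\sqrt q}{m}.
\end{aligned}
\end{equation}
If $n$ is odd, then $q = m^2 = (n+1)^2/4$ and $4m(n-m) = n^2-1$. The last line of \eqref{eq:chain} equals $n^2$, and so $\|A^{-1}\|_F \ge \frac{2n}{n+1}$. If $n$ is even, then $m = n/2$ and $4q = n(n+2) = (n+1)^2-1$. The last line of \eqref{eq:chain} equals
\[
n^2 - 3 + \frac{2(n+2)}{\sqrt{n(n+2)}}
> n^2 - 3 + \frac{2(n+2)}{n+1}
= n^2 - \frac{n^2-1}{(n+1)^2}
= \frac{4qn^2+1}{(n+1)^2},
\]
and so $\|A^{-1}\|_F > \frac{2n}{n+1}$. This proves the inequality.

Now suppose that $\|A^{-1}\|_F = \frac{2n}{n+1}$. Then $n = 2m-1$ is odd and every step of \eqref{eq:chain} is tight. The last step gives $\sigma = 1$, the second gives $\|\bm a_i - \bm a_j\|_2^2 = m$ for $i \ne j$, and the first then gives $\bm a = m^2\bm b$ and $\bm a_i - \bm a_j = \frac m2(\bm b_i - \bm b_j)$. Hence
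\[ n\bm a_i = \bm a + \sum_j(\bm a_i - \bm a_j) = m^2\bm b + \frac m2(n\bm b_i - \bm b) = \frac{nm}{2}(\bm b_i + \bm b). \]
Taking the inner product with $\bm a_j$ yields $\bm a_i^T\bm a_j = \frac m2(\delta_{ij}+1)$, that is, $A^TA = \frac{n+1}{4}(I+\bm 1\bm 1^T)$. Taking the trace and using $\sigma = 1$, we find
\[ \sum_{i,j}A_{ij}^2 = nm = \sqrt n\,\|\bm a\|_2 \ge \bm 1^T\bm a = \sum_{i,j}A_{ij}. \]
Since $0 \le A_{ij} \le 1$, every entry of $A$ is $0$ or $1$, and $A$ is an S-matrix. The converse is Proposition \ref{prop:S}.
\end{proof}

\end{document}
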